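\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Nica-covariant Dilation and Brehmer's Condition]{Nica-covariant Dilation on Left Cancellative Semigroups and Brehmer's Condition on Artin Monoids}
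\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} B.~Li characterized the representations of a right LCM semigroup that have a minimal isometric Nica-covariant dilation by an infinite family of Brehmer-type inequalities. We remove the right LCM hypothesis: on every left cancellative semigroup, the minimal Nica-covariant dilations of a representation correspond bijectively to its equivariant operator valuations on right ideals. In this generality, no family of Brehmer-type inequalities can replace the valuation. For right LCM semigroups with a finite Garside family, which include all finitely generated Artin monoids, we reduce Li's condition to one inequality for each element of the family. Finally, we prove that the inequalities on the generators of an Artin monoid suffice if and only if the monoid is of FC type. This also answers a question of Gazdag, Laca and Larsen on KMS states.
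\end{abstract}

\maketitle

\section{Introduction}

Brehmer \cite{Brehmer} found a system of operator inequalities under which commuting contractions have a particularly well behaved isometric dilation. B.~Li related these inequalities to the covariance condition of Nica \cite{Nica}, first on graph products of $\mathbb{N}$ \cite{Li2017} and then on all right LCM semigroups. His main theorem \cite[Theorem 3.9]{Li2019} states that a contractive representation $T$ of a right LCM semigroup $P$ has a minimal isometric Nica-covariant dilation if and only if
\begin{equation}\label{eq.Brehmer}
Z(F)=\sum_{U\subseteq F}(-1)^{|U|}\,T(\vee U)T(\vee U)^*\geq 0\quad\text{for all finite }F\subseteq P.
\end{equation}
It has since been extended to right LCM dynamical systems by Laca and Li \cite{LacaLi} and applied to Ando-type dilations by Li and Suryawanshi \cite{LiSury}. These results all depend on least common multiples. Chakraborty \cite{Chakraborty} recently treated group-embeddable semigroups as well, but for a different problem: dilation to the boundary quotient, where the original space need not be co-invariant.

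Even on a right LCM semigroup, \eqref{eq.Brehmer} is an infinite list, and one would like to test only subsets of the generators. Li showed that this is enough for Artin monoids that are of finite type or right-angled. The same alternating sums govern KMS states on Nica-Toeplitz algebras, where Afsar, Larsen and Neshveyev \cite{ALN} proved the reduction to generators for right-angled Artin monoids. Gazdag, Laca and Larsen \cite{GLL} extended it to finite type and to certain free and direct products, and asked whether it holds for all Artin monoids.

This paper addresses both points. We characterize and parametrize the Nica-covariant dilations on an arbitrary left cancellative semigroup, and we determine exactly the Artin monoids on which the generators suffice.

Section \ref{sec.background} fixes notation and states the Nica-covariance condition for left cancellative semigroups. In Section \ref{sec.dilation}, we prove that the minimal Nica-covariant dilations of $T$ are in bijection with certain operator valuations on the right ideals (Theorem \ref{thm.main}). When $P$ is right LCM, there is only one candidate for the valuation, and \eqref{eq.Brehmer} says that it is monotone. This recovers Li's theorem, for a larger class of semigroups (Corollary \ref{cor.Brehmer}).

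In Section \ref{sec.garside}, we show that a finite Garside family $\cG$ reduces \eqref{eq.Brehmer} to at most $|\cG|$ inequalities (Theorem \ref{thm.garside}).

Section \ref{sec.examples} concerns semigroups that are not right LCM. For numerical semigroups, Theorem \ref{thm.main} becomes a single operator equation. One might hope that the auxiliary valuation can always be eliminated, as in \eqref{eq.Brehmer}. We show that it cannot: a representation by $2\times2$ matrices can satisfy every necessary linear matrix inequality in the operators $T(p)T(p)^*$ and still have no Nica-covariant dilation.

In Section \ref{sec.artin}, we obtain a finite test for every finitely generated Artin monoid, and prove that the generators suffice if and only if the monoid is of FC type (Theorem \ref{thm.FC}). The same classification holds for KMS states (Corollary \ref{cor.KMS}), so the question in \cite{GLL} has a negative answer.

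\section{Background}\label{sec.background}

\subsection{Semigroups}

Throughout, $P$ is a left cancellative semigroup with identity $e$, and $P^*$ is its group of invertible elements. For $p\in P$ and $A\subseteq P$, write
$$pA=\{pa:a\in A\},\qquad p^{-1}A=\{x\in P:px\in A\}.$$
Both operations preserve unions, intersections and differences. We have $p^{-1}(pA)=A$, $p(p^{-1}A)=pP\cap A$ and $(pq)^{-1}A=q^{-1}(p^{-1}A)$.

A \emph{right ideal} is a set $X\subseteq P$, possibly empty, with $XP\subseteq X$. It is \emph{finitely generated} if $X=FP$ for a finite set $F$. Let $\fI$ be the lattice of all right ideals and $\fB$ the Boolean algebra of subsets of $P$ that it generates. Both are stable under $A\mapsto pA$ and $A\mapsto p^{-1}A$. Every member of $\fB$ is a finite disjoint union of sets $X\setminus Y$ with $Y\subseteq X$ in $\fI$.

The semigroup is \emph{finitely aligned} if every $pP\cap qP$ is finitely generated, and \emph{right LCM} if every $pP\cap qP$ is empty or principal. In the latter case, $\vee U$ denotes any $r$ with $rP=\bigcap_{p\in U}pP$, and $\vee\emptyset=e$. A term indexed by $\vee U$ is zero when there is no such $r$. Common multiples always mean common right multiples.

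\subsection{Nica-covariance}

Representations are unital and contractive. For an isometric representation $V:P\to\bh{K}$ and $X\in\fI$, let
$$E_V(X)=\bigvee_{p\in X}V(p)V(p)^*.$$
In particular, $E_V(pP)=V(p)V(p)^*$ and $E_V(\emptyset)=0$.

\begin{definition}\label{df.NC} An isometric representation $V$ is \emph{Nica-covariant} if
$$V(p)V(p)^*V(q)V(q)^*=E_V(pP\cap qP)\quad\text{for all }p,q\in P.$$
\end{definition}

The left regular representation $\lambda$ on $\ell^2(P)$ is always Nica-covariant. On a right LCM semigroup, this is the usual definition. On a finitely aligned semigroup, the supremum is a finite join and we obtain the Toeplitz relations of Spielberg \cite{Spielberg}. In general, the supremum is a strong limit, so the condition is more restrictive than the $C^*$-relations of X.~Li \cite{XLi}.

\begin{lemma}\label{lm.NC} Let $V$ be Nica-covariant. The projections $E_V(X)$ commute, and for $X,Y\in\fI$ and $p\in P$,
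\begin{align*}
E_V(X\cap Y)&=E_V(X)E_V(Y), & E_V(X\cup Y)&=E_V(X)\vee E_V(Y),\\
V(p)E_V(X)V(p)^*&=E_V(pX), & V(p)^*E_V(X)&=E_V(p^{-1}X)V(p)^*.
\end{align*}
\end{lemma}

\begin{proof} Two projections whose product is a projection commute, and products distribute over suprema of commuting projections. This gives the first identity. The next two follow from the definition of $E_V$. For the last, write $V(p)^*E_V(X)=V(p)^*E_V(pP\cap X)$ and apply the third identity to $pP\cap X=p(p^{-1}X)$.
\end{proof}

\begin{definition} A \emph{Nica-covariant dilation} of $T:P\to\bh{H}$ is an isometric Nica-covariant representation $V$ on $\cK\supseteq\cH$ such that $V(p)^*h=T(p)^*h$ for all $p\in P$ and $h\in\cH$. It is \emph{minimal} if no proper reducing subspace contains $\cH$. Two dilations are \emph{equivalent} if they are intertwined by a unitary that fixes $\cH$ pointwise.
\end{definition}

If $P$ is right LCM, each $V(p)^*V(q)$ is zero or of the form $V(a)V(b)^*$. Then $\overline{\lspan}\,V(P)\cH$ is reducing, so our notion of minimality agrees with that of \cite{Li2019}.

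We use Naimark's theorem in the following form; see \cite{Popescu} or \cite[Theorem 3.1]{Li2019}.

\begin{theorem}\label{thm.Naimark} Let $K:P\times P\to\bh{L}$ satisfy $K(e,e)=I$ and $K(tp,tq)=K(p,q)$ for all $t,p,q\in P$. Suppose that $[K(p,q)]_{p,q\in F}\geq0$ for every finite $F\subseteq P$. Then there is an isometric representation $V$ on a space $\cK\supseteq\cL$ with
$$K(p,q)=P_\cL V(p)^*V(q)\big|_\cL,\qquad \cK=\overline{\lspan}\,V(P)\cL.$$
It is unique up to a unitary that fixes $\cL$ pointwise.
\end{theorem}

\section{Nica-covariant Dilation}\label{sec.dilation}

The proof in \cite{Li2019} starts from an explicit formula for $P_\cH V(p)^*V(q)|_\cH$ in terms of $T$ and $p\vee q$. Without least common multiples, this formula is unavailable. We instead record the compressions of all the projections $E_V(X)$. In the right LCM case, a similar role is played by the covariant completely positive maps of \cite{LacaLi}.

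\begin{definition}\label{df.valuation} A \emph{Brehmer valuation} for $T:P\to\bh{H}$ is a map $\mu$ from $\fI$ to the positive operators on $\cH$ such that, for $X,Y\in\fI$ and $p\in P$:
\begin{enumerate}
\item[(V1)] $\mu(\emptyset)=0$, $\mu(P)=I$, and $\mu(X)\leq\mu(Y)$ if $X\subseteq Y$;
\item[(V2)] $\mu(X)+\mu(Y)=\mu(X\cup Y)+\mu(X\cap Y)$;
\item[(V3)] $\mu(X)=\sup\{\mu(FP):F\subseteq X\text{ finite}\}$;
\item[(V4)] $\mu(pX)=T(p)\mu(X)T(p)^*$.
\end{enumerate}
\end{definition}

If $V$ is a Nica-covariant dilation of $T$, then Lemma \ref{lm.NC} and the co-invariance of $\cH$ show that
$$\mu_V(X)=P_\cH E_V(X)\big|_\cH$$
is a Brehmer valuation for $T$. We now reverse this construction.

Fix a Brehmer valuation $\mu$. A map on a lattice of sets that vanishes at $\emptyset$ and satisfies (V2) extends uniquely to a linear map on the span of the indicator functions \cite[Section 2.2]{KlainRota}. Hence $\mu$ extends to a finitely additive map on $\fB$. The extension is positive by (V1) and satisfies (V4) by linearity. By the Naimark--Stinespring theorem \cite[Chapter 4]{Paulsen}, there are a Hilbert space $\cL\supseteq\cH$ and a unital Boolean homomorphism $E$ from $\fB$ to commuting projections on $\cL$ such that
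$$\mu(A)=P_\cH E(A)\big|_\cH,\qquad\cL=\overline{\lspan}\,E(\fB)\cH.$$
The pair $(\cL,E)$ is unique up to a unitary that fixes $\cH$. We first dilate $T$ to partial isometries on $\cL$.

\begin{lemma}\label{lm.partial} For every $X\in\fI$,
\begin{equation}\label{eq.cont}
E(X)=\bigvee_{p\in X}E(pP).
\end{equation}
Moreover, the formula $\tT(p)^*E(A)h=E(p^{-1}A)T(p)^*h$, for $A\in\fB$ and $h\in\cH$, defines a representation $\tT:P\to\bh{L}$ with
\begin{equation}\label{eq.partial}
\tT(p)\tT(p)^*=E(pP),\qquad\tT(p)^*E(A)=E(p^{-1}A)\tT(p)^*.
\end{equation}
\end{lemma}

\begin{proof} For finite $F\subseteq X$, we have
$$\|E(X\setminus FP)E(A)h\|^2\leq\langle(\mu(X)-\mu(FP))h,h\rangle,$$
which tends to $0$ as $F$ increases, by (V3). This proves \eqref{eq.cont}. Next, (V4) gives
\begin{align*}
\langle E(p^{-1}A)T(p)^*h,E(p^{-1}B)T(p)^*k\rangle&=\langle\mu(pP\cap A\cap B)h,k\rangle\\
&=\langle E(pP)E(A)h,E(B)k\rangle.
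\end{align*}
So $\tT(p)^*$ is a well defined contraction and $\tT(p)\tT(p)^*=E(pP)$. The second identity in \eqref{eq.partial} and the relation $\tT(q)^*\tT(p)^*=\tT(pq)^*$ hold on the vectors $E(A)h$, and hence on $\cL$.
\end{proof}

Each common multiple $pa=qb$ suggests the value $\tT(a)\tT(b)^*$ for the compression of $V(p)^*V(q)$ to $\cL$. On $\cL$, these values can be glued together.

\begin{lemma}\label{lm.glue} For $p,q\in P$, there is a unique operator $K(p,q)\in\bh{L}$ such that
\begin{enumerate}
\item[(K1)] $K(p,q)=K(p,q)E(q^{-1}(pP))$;
\item[(K2)] $K(p,q)E(bP)=\tT(a)\tT(b)^*$ whenever $pa=qb$.
\end{enumerate}
Furthermore,
\begin{equation}\label{eq.intertwine}
K(p,q)E(q^{-1}A)=E(p^{-1}A)K(p,q)\quad\text{for all }A\in\fB.
\end{equation}
\end{lemma}

\begin{proof} Uniqueness follows from \eqref{eq.cont}. For $b\in q^{-1}(pP)$, let $a$ be the unique element with $pa=qb$ and put $R_b=\tT(a)\tT(b)^*$. By \eqref{eq.partial}, for $u\in P$ and $A\in\fB$,
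\begin{align}
R_bE(buP)&=\tT(a)E(uP)\tT(b)^*=\tT(au)\tT(bu)^*=R_{bu},\label{eq.R1}\\
R_bE(q^{-1}A)&=\tT(a)E((pa)^{-1}A)\tT(b)^*=E(p^{-1}A)R_b.\label{eq.R2}
\end{align}
By \eqref{eq.R1}, $R_bE(tP)=R_t=R_{b'}E(tP)$ for all $t\in bP\cap b'P$. Hence $R_b$ and $R_{b'}$ agree on the range of $E(bP\cap b'P)$, by \eqref{eq.cont}.

For $F=\{b_1,\dots,b_n\}\subseteq q^{-1}(pP)$, let
$$C_i=b_iP\setminus\bigcup_{j<i}b_jP,\qquad R_F=\sum_{i=1}^nR_{b_i}E(C_i).$$
The agreement just proved shows that $R_FE(bP)=R_b$ for $b\in F$. Together with $R_F=R_FE(FP)$, this determines $R_F$. Consequently, $R_F=R_{F'}E(FP)$ for $F\subseteq F'$.

By \eqref{eq.R2}, the contraction $R_{b_i}$ maps the range of $E(C_i)$ into that of $E(p^{-1}(qC_i))$. The sets $C_i$ are pairwise disjoint, and so are the sets $p^{-1}(qC_i)$. Thus $\|R_F\|\leq1$. It follows that the net $(R_F)$ converges strongly to an operator satisfying (K1) and (K2). Each $R_F$ inherits \eqref{eq.R2}, and so does the limit.
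\end{proof}

\begin{lemma}\label{lm.positive} The kernel $K$ satisfies the hypotheses of Theorem \ref{thm.Naimark}, and $K(e,q)=\tT(q)$.
\end{lemma}

\begin{proof} By left cancellation, the pairs $(p,q)$ and $(tp,tq)$ lead to the same conditions (K1) and (K2). So $K(tp,tq)=K(p,q)$. Taking $p=b=e$ in (K2) gives $K(e,q)=\tT(q)$.

Fix a finite $F\subseteq P$, and define operators on $\cL^F$ by
$$M=[K(p,q)]_{p,q\in F},\qquad Q(A)=\bigoplus_{p\in F}E(p^{-1}A)\quad(A\in\fB).$$
By \eqref{eq.intertwine}, $M$ commutes with every $Q(A)$. For $U\subseteq F$, let
$$X_U=\bigcap_{p\in U}pP,\qquad Y_U=\bigcup_{p\in F\setminus U}pP,$$
where $X_\emptyset=P$. The sets $X_U\setminus Y_U$ partition $P$.

Take $r\in X_U$ and $A=rP\setminus Y_U$. For $p\in U$, write $r=pa_p$. Since $p^{-1}A=\emptyset$ for $p\in F\setminus U$, the $(p,q)$-entry of $MQ(A)$ vanishes unless $p,q\in U$. In that case $q^{-1}A\subseteq a_qP$, and the entry is
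$$\tT(a_p)\tT(a_q)^*E(q^{-1}A)=\tT(a_p)E(r^{-1}A)\tT(a_q)^*.$$
Therefore, $MQ(rP\setminus Y_U)\geq0$.

Applying \eqref{eq.cont} to each ideal $p^{-1}X_U$ gives $Q(X_U)=\bigvee_{r\in X_U}Q(rP)$. So the commuting projections $Q(rP\setminus Y_U)$, for $U\subseteq F$ and $r\in X_U$, have supremum $I$. A finite join $Q$ of them is an orthogonal sum of subprojections of these projections, each commuting with $M$. Hence $MQ\geq0$, and a strong limit gives $M\geq0$.
\end{proof}

\begin{theorem}\label{thm.main} Let $T:P\to\bh{H}$ be a representation of a left cancellative semigroup. The following are equivalent:
\begin{enumerate}
\item $T$ has a Nica-covariant dilation;
\item $T$ has a minimal Nica-covariant dilation;
\item $T$ has a Brehmer valuation.
\end{enumerate}
Moreover, $V\mapsto\mu_V$ is a bijection from the equivalence classes of minimal Nica-covariant dilations of $T$ onto the Brehmer valuations for $T$.
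\end{theorem}

\begin{proof} We have seen that (1) implies (3), and equivalent dilations have the same valuation. It remains to show that every Brehmer valuation $\mu$ comes from exactly one minimal dilation.

\emph{Existence.} Let $V$ on $\cK\supseteq\cL$ be the representation that Theorem \ref{thm.Naimark} associates with $K$. Then $P_\cL V(q)|_\cL=\tT(q)$. For $\xi,\eta\in\cL$,
$$\langle V(p)^*\xi,V(q)\eta\rangle=\langle\xi,\tT(pq)\eta\rangle=\langle\tT(p)^*\xi,V(q)\eta\rangle.$$
So $V(p)^*|_\cL=\tT(p)^*$, and in particular $V(p)^*|_\cH=T(p)^*$.

For $A\in\fB$, define $\tE(A)V(p)\xi=V(p)E(p^{-1}A)\xi$. By \eqref{eq.intertwine},
$$\langle V(q)E(q^{-1}A)\eta,V(p)\xi\rangle=\langle V(q)\eta,V(p)E(p^{-1}A)\xi\rangle.$$
Thus $\tE(A)$ is well defined and symmetric on $\lspan V(P)\cL$. It is also idempotent, so it extends to a projection on $\cK$. The map $\tE$ is a Boolean homomorphism, and $\tE(A)|_\cL=E(A)$.

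We claim that $\tE(X)=E_V(X)$ for $X\in\fI$. If $p\in X$, then $(pq)^{-1}X=P$ for every $q$, so $\tE(X)$ fixes each vector $V(p)V(q)\xi$. Hence $E_V(X)\leq\tE(X)$. Conversely, by \eqref{eq.cont}, the range of $\tE(X)$ is spanned by vectors $V(q)\eta$ with $\eta\in E(bP)\cL$ and $qb\in X$. The vector $V(b)\tT(b)^*\eta$ has norm at most $\|\eta\|$, and its projection onto $\cL$ is $\tT(b)\tT(b)^*\eta=\eta$. It therefore equals $\eta$, and $V(q)\eta$ lies in the range of $V(qb)$. This proves the claim.

Since $\tE(pP)\tE(qP)=\tE(pP\cap qP)$, the claim shows that $V$ is Nica-covariant and $\mu_V=\mu$. It also shows that every $\tE(A)$ lies in the von Neumann algebra generated by $V$. A reducing subspace that contains $\cH$ thus contains $\cL$, and so equals $\cK$.

\emph{Uniqueness.} Let $V$ be any minimal Nica-covariant dilation with $\mu_V=\mu$. By Lemma \ref{lm.NC}, $E_V$ extends to a Boolean homomorphism on $\fB$, with $V(p)^*E_V(A)=E_V(p^{-1}A)V(p)^*$. We may identify $\overline{\lspan}\,E_V(\fB)\cH$ with $\cL$, so that $E_V(A)|_\cL=E(A)$ and $V(p)^*|_\cL=\tT(p)^*$. We have
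\begin{align*}
V(p)^*V(q)&=V(p)^*V(q)E_V(q^{-1}(pP)),\\
V(p)^*V(q)E_V(bP)&=V(a)V(b)^*\quad\text{if }pa=qb.
\end{align*}
So $P_\cL V(p)^*V(q)|_\cL$ satisfies (K1) and (K2), and equals $K(p,q)$. The same two identities and \eqref{eq.cont} show that $V(p)^*V(q)\cL\subseteq\overline{\lspan}\,V(P)\cL$. This subspace therefore reduces $V$, and it is the whole space by minimality. The uniqueness in Theorem \ref{thm.Naimark} finishes the proof.
\end{proof}

We now identify a case in which $T$ forces the valuation. Let $\cS_P$ be the linear span of the indicator functions $1_{pP}$. Those of distinct principal ideals are linearly independent, as one sees by evaluating a linear relation at a generator of a maximal ideal occurring in it. If $pP=qP$, then $q=pu$ with $u\in P^*$, and $T(u)$ is unitary. So there is a linear map
$$\varphi:\cS_P\to\bh{H},\qquad\varphi(1_{pP})=T(p)T(p)^*.$$
If $1_A\in\cS_P$, then $1_{pA}\in\cS_P$ and
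\begin{equation}\label{eq.phi}
\varphi(1_{pA})=T(p)\varphi(1_A)T(p)^*.
\end{equation}

Suppose that $\cS_P$ is closed under multiplication. For finite $F\subseteq P$, we may then define
$$Z(F)=\varphi(1_{P\setminus FP})=\varphi\Big(\prod_{p\in F}(1-1_{pP})\Big).$$
It depends only on the ideal $FP$. Right LCM semigroups satisfy this hypothesis, and for them $Z(F)$ is the operator in \eqref{eq.Brehmer}. More generally, the hypothesis holds if each $pP\cap qP$ is a finite disjoint union of principal ideals.

\begin{corollary}\label{cor.Brehmer} Suppose that $\cS_P$ is closed under multiplication. Then $T$ has a Nica-covariant dilation if and only if $Z(F)\geq0$ for all finite $F\subseteq P$. The minimal dilation is then unique up to equivalence.
\end{corollary}

\begin{proof} The linear extension of a Brehmer valuation $\mu$ agrees with $\varphi$ on $\cS_P$, by (V4). So $Z(F)=I-\mu(FP)\geq0$, and $\mu$ is unique by (V3).

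For the converse, we first note that a right ideal $X$ with $1_X\in\cS_P$ is finitely generated. Indeed, write $1_X=\sum c_i1_{p_iP}$ with distinct ideals and nonzero $c_i$. If $p_iP$ is maximal among these ideals, then $1_X(p_i)=c_i\neq0$. Hence $X=\bigcup p_iP$. It follows that finitely generated ideals are closed under intersection, and so under $X\mapsto p^{-1}X$.

If $Y\subseteq X=\{p_1,\dots,p_n\}P$ are finitely generated, then $X\setminus Y$ is the disjoint union of the sets
$$p_iP\setminus\Big(Y\cup\bigcup_{j<i}p_jP\Big)=p_i(P\setminus F_iP)$$
for suitable finite $F_i$. By \eqref{eq.phi}, $\varphi(1_X)-\varphi(1_Y)=\sum T(p_i)Z(F_i)T(p_i)^*\geq0$. Thus $\mu(X)=\varphi(1_X)$ satisfies (V1), (V2) and (V4) on finitely generated ideals. Extend it to $\fI$ by (V3). The other three conditions pass to the strong limits. For (V2), this uses that $FP\cap GP$ is finitely generated and increases to $X\cap Y$ as the finite sets $F\subseteq X$ and $G\subseteq Y$ increase. Now apply Theorem \ref{thm.main}.
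\end{proof}

\section{Garside Families}\label{sec.garside}

In this section, $P$ is right LCM. Our goal is to make \eqref{eq.Brehmer} a finite list. As in \cite[Section 9]{ALN} and \cite[Section 7]{GLL}, we do so by cutting $P\setminus FP$ into translates of a few basic sets. Our pieces are the cylinder sets of the Garside normal form \cite{Garside}. Abbes, Gou\"ezel, Jug\'e and Mairesse \cite{AGJM} used these to describe scalar multiplicative measures on the boundary of an Artin monoid.

\begin{definition} A \emph{Garside family} is a generating set $\cG\subseteq P$ containing $e$ such that:
\begin{enumerate}
\item if $xy\in\cG$, then $y\in\cG$;
\item if $g,h\in\cG$ and $gP\cap hP=rP$, then $r\in\cG$.
\end{enumerate}
We call it \emph{finite} if there are finitely many ideals $gP$ with $g\in\cG$.
\end{definition}

Fix a finite Garside family, and let $\cG_0\subseteq\cG$ contain one generator of each of these ideals. If $P^*=\{e\}$, then $\cG_0=\cG$. For $g\in\cG_0$, define
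$$F_g=\{y\in P:gy\in\cG_0,\ y\notin P^*\}\subseteq\cG,\qquad Y_g=P\setminus F_gP.$$
We write $\cG^n$ for the set of products of $n$ elements of $\cG$.

\begin{lemma}\label{lm.complement} If $g\in\cG$ and $x\in\cG^n$, then $g^{-1}(xP)$ is empty or equals $x'P$ for some $x'\in\cG^n$.
\end{lemma}

\begin{proof} The case $n=0$ is trivial. Let $x=x_1y$ with $x_1\in\cG$ and $y\in\cG^{n-1}$. We may assume that $gP\cap x_1P=rP$. Write $r=gu=x_1v$, where $u,v\in\cG$. Then $g^{-1}(xP)=u\,(v^{-1}(yP))$, and induction applies.
\end{proof}

\begin{proposition}\label{pn.partition} For every finite $F\subseteq P$, the set $P\setminus FP$ is a finite disjoint union of sets $pY_g$ with $p\in P$ and $g\in\cG_0$.
\end{proposition}

\begin{proof} Each $z\in P$ lies in a smallest ideal $gP$ with $g\in\cG_0$, and the set of those $z$ for which this ideal is $gP$ is $gY_g$. So $\Pi_1=\{gY_g:g\in\cG_0\}$ is a partition of $P$. For $x\in\cG$, the set $gY_g$ is contained in $xP$ if $g\in xP$, and is disjoint from $xP$ otherwise. Since $F_g\subseteq\cG$, each $Y_g$ is a union of members of $\Pi_1$. Define
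$$\Pi_{n+1}=\{gC:g\in\cG_0,\ C\in\Pi_n,\ C\subseteq Y_g\}.$$
By induction, $\Pi_n$ is a finite partition of $P$ that refines $\Pi_1$ and consists of sets of the form $pY_g$.

We claim that $xP$ is a union of members of $\Pi_n$ for all $x\in\cG^n$. This holds for $n=1$. Assume it for $n$. Let $x=x_1y$ with $x_1\in\cG$ and $y\in\cG^n$, and take $gC\in\Pi_{n+1}$. If $g\notin x_1P$, then $gC\subseteq gY_g$ is disjoint from $xP$. Otherwise, $g=x_1v$ with $v\in\cG$, and $g^{-1}(xP)=v^{-1}(yP)$. By Lemma \ref{lm.complement} and the induction hypothesis, $C$ is contained in this set or disjoint from it. So $gC$ is contained in $xP$ or disjoint from it, which proves the claim.

Finally, $F\subseteq\cG^n$ for large $n$, so $P\setminus FP$ is a union of members of $\Pi_n$.
\end{proof}

\begin{theorem}\label{thm.garside} Let $T$ be a representation of a right LCM semigroup $P$ with a finite Garside family $\cG$. The following are equivalent:
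\begin{enumerate}
\item $T$ has a Nica-covariant dilation;
\item $Z(F)\geq0$ for every finite $F\subseteq P$;
\item $Z(F_g)\geq0$ for every $g\in\cG_0$.
\end{enumerate}
\end{theorem}

\begin{proof} Corollary \ref{cor.Brehmer} gives the equivalence of (1) and (2). By Proposition \ref{pn.partition} and \eqref{eq.phi}, each $Z(F)$ is a finite sum of operators $T(p)Z(F_g)T(p)^*$. So (2) and (3) are equivalent.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Numerical Semigroups}

A numerical semigroup is a unital subsemigroup of $\mathbb{N}$ with finite complement. Apart from $\mathbb{N}$ itself, none is right LCM. All of them are covered by the following result.

\begin{proposition}\label{pn.cofinite} Suppose that $P$ is infinite, $P^*=\{e\}$, and $P\setminus pP$ is finite for all $p$. For a representation $T$, let $L$ be the strong limit of the decreasing net $T(p)T(p)^*$, where $P$ is directed by left divisibility. The equivalence classes of minimal Nica-covariant dilations of $T$ are in bijection with the operators $D\geq0$ such that
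\begin{equation}\label{eq.defect}
L+\sum_{p\in P}T(p)DT(p)^*=I.
\end{equation}
\end{proposition}

\begin{proof} Nonempty right ideals are cofinite. So they are finitely generated and any two of them meet. The set $P\setminus\{e\}$ is a right ideal. Given a Brehmer valuation $\mu$, put $D=\mu(\{e\})$. Then $\mu(\{p\})=T(p)DT(p)^*$, and so
$$\mu(X)=I-\sum_{p\notin X}T(p)DT(p)^*\qquad(X\neq\emptyset).$$
Hence $D$ determines $\mu$. Taking $X=qP$ and passing to the limit in $q$ gives \eqref{eq.defect}.

Conversely, let $D\geq0$ solve \eqref{eq.defect}. Since $T(p)LT(p)^*=L$, the formula $\mu(X)=L+\sum_{p\in X}T(p)DT(p)^*$ for $X\neq\emptyset$, with $\mu(\emptyset)=0$, defines a Brehmer valuation with $\mu(\{e\})=D$. Apply Theorem \ref{thm.main}.
\end{proof}

Equations like \eqref{eq.defect} are familiar from the theory of operator models for reproducing kernels. There, too, a model need not be unique when the kernel has zeros; see \cite{ABY}.

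\subsection{Failure of Brehmer's Condition}

Consider the commutative, cancellative and finitely aligned semigroup
$$P=\{(0,0)\}\cup\{(n,i):n\geq1,\ i\in\mathbb{Z}/3\}\subseteq\mathbb{Z}\times\mathbb{Z}/3.$$
Write $|(n,i)|=n$. For $p\neq e$, the ideal generated by $p$ is $\{p\}\cup\{x:|x|>|p|\}$, so Proposition \ref{pn.cofinite} applies. A contraction $A$ defines a representation $T(p)=A^{|p|}$. If $A$ has spectral radius less than $1$, then \eqref{eq.defect} reads
\begin{equation}\label{eq.three}
D+3\sum_{n\geq1}A^nDA^{*n}=I.
\end{equation}
Both conclusions of Corollary \ref{cor.Brehmer} fail on this semigroup.

\begin{example} Let $A=2^{-1/2}\operatorname{diag}(1,-1)$. The left side of \eqref{eq.three} multiplies the diagonal entries of $D$ by $4$, and the other entries by $1+3\sum_{n\geq1}(-1/2)^n=0$. The positive solutions are therefore
$$D=\begin{bmatrix}1/4&c\\ \bar c&1/4\end{bmatrix},\qquad|c|\leq1/4.$$
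So the minimal Nica-covariant dilations of $T$ are parametrized by a disc.
\end{example}

\begin{proposition}\label{pn.noBrehmer} There is a representation $T$ of $P$ on $\mathbb{C}^2$ that has no Nica-covariant dilation, although for every finitely supported family of matrices $(a_p)$,
$$\sum_pa_p\otimes\lambda(p)\lambda(p)^*\geq0\quad\text{implies}\quad\sum_pa_p\otimes T(p)T(p)^*\geq0.$$
Consequently, no family of linear matrix inequalities in the operators $T(p)T(p)^*$ characterizes the representations of $P$ that have a Nica-covariant dilation.
\end{proposition}

\begin{proof} Let $e_1,e_2$ be the standard basis, $v=(e_1+e_2)/\sqrt2$ and $A=e_1v^*$. For $n\geq1$,
$$A^nDA^{*n}=2^{1-n}\langle Dv,v\rangle\,e_1e_1^*.$$
So \eqref{eq.three} becomes $D+6\langle Dv,v\rangle e_1e_1^*=I$. This forces $\langle Dv,v\rangle=1/4$ and $D=\operatorname{diag}(-1/2,1)$, which is not positive. Hence $T(p)=A^{|p|}$ has no Nica-covariant dilation.

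Define $\Theta:\mathbb{C}^2\to\ell^2(P)$ by
$$\Theta e_1=\sum_{|x|=2,4,6,\dots}2^{-|x|/2}\delta_x,\qquad\Theta e_2=\delta_e.$$
It is an isometry, because $3\sum_{k\geq1}4^{-k}=1$. Let $|p|=n\geq1$. Then $\|\lambda(p)^*\Theta e_1\|^2$ equals $4\cdot2^{-(n+1)}$ if $n$ is odd, and $2^{-n}+4\cdot2^{-(n+2)}$ if $n$ is even. Both numbers are $2^{1-n}$. Since $\lambda(p)^*\Theta e_2=0$,
$$\Theta^*\lambda(p)\lambda(p)^*\Theta=2^{1-n}e_1e_1^*=T(p)T(p)^*.$$
This gives the stated implication. Finally, $\lambda$ is its own Nica-covariant dilation, so it satisfies every necessary inequality. Therefore $T$ does too.
\end{proof}

\section{Artin Monoids}\label{sec.artin}

Let $(m_{st})$ be a Coxeter matrix over a finite set $S$. Its Artin monoid $P$ is generated by $S$, subject to $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, whenever $s\neq t$ and $m_{st}<\infty$. A subset $J\subseteq S$ is \emph{spherical} if it generates a finite subgroup of the Coxeter group. The monoid is of \emph{FC type} if every $J$ with $m_{st}<\infty$ for all $s,t\in J$ is spherical. Finite-type and right-angled Artin monoids are of FC type.

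We use the following standard facts \cite{BrieskornSaito,Michel,DDH}.
\begin{enumerate}
\item[(A1)] $P$ is cancellative and right LCM, with $P^*=\{e\}$. A set $J\subseteq S$ has a common multiple if and only if it is spherical, and we then write $\Delta_J=\vee J$. If $s\neq t$ and $m_{st}<\infty$, then $s\vee t=sts\cdots$, with $m_{st}$ letters.
\item[(A2)] All words for $p$ have the same length $\ell(p)$ and the same set of letters $\supp(p)$. If $p\vee q$ exists, then $\supp(p\vee q)=\supp(p)\cup\supp(q)$.
\item[(A3)] Reduced words identify the Coxeter group with a subset $W\subseteq P$. This subset is closed under left divisors, right divisors, and those least common multiples that exist in $P$. It contains $S$ and no square $s^2$.
\end{enumerate}
For $J\subseteq S$, let $W_J=\{w\in W:\supp(w)\subseteq J\}$. It is finite exactly when $J$ is spherical.

\subsection{A Finite Test}

Dehornoy, Dyer and Hohlweg \cite{DDH} proved that every finitely generated Artin monoid has a finite Garside family. Theorem \ref{thm.garside} thus applies to all of them.

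\begin{corollary} Every finitely generated Artin monoid has a finite Garside family $\cG$, and a representation has a Nica-covariant dilation if and only if $Z(F_g)\geq0$ for all $g\in\cG$.
\end{corollary}

\begin{example}\label{ex.A2} In type $\widetilde A_2$, we have $|S|=3$ and $m_{st}=3$ for all $s\neq t$. Let $(s,t,u)$ range over the orderings of $S$. The sixteen elements $e,s,st,sts,stut$ form a Garside family \cite{DDH}, and
$$F_eP=SP,\qquad F_sP=\{t,u\}P,\qquad F_{st}P=\{s,ut\}P.$$
The other sets $F_g$ are empty. So $T$ has a Nica-covariant dilation if and only if it satisfies ten inequalities:
$$Z(S)\geq0,\qquad Z(\{t,u\})\geq0,\qquad T(s)T(s)^*+T(ut)T(ut)^*\leq I.$$
The last six do not follow from those on the generators. The trivial representation $T\equiv1$ violates them, although $Z(S)=1$ and $Z(J)=0$ for $\emptyset\neq J\subsetneq S$.
\end{example}

\subsection{Reduction to Generators}

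In FC type, there is a finite Garside family that is also closed under left divisors. This belongs to the known Garside theory of these monoids (compare \cite{Dehornoy}), and we include a proof for completeness.

\begin{lemma}\label{lm.FC} If $P$ is of FC type, then $\cG=\bigcup\{W_J:J\text{ spherical}\}$ is a finite Garside family that is closed under left divisors.
\end{lemma}

\begin{proof} By (A2) and (A3), we only need to show that $\supp(p)\cup\supp(q)$ is spherical whenever $p,q\in\cG$ have a common multiple. By the FC property, it suffices to prove $m_{st}<\infty$ for $s\in\supp(p)\setminus\supp(q)$ and $t\in\supp(q)\setminus\supp(p)$.

Write $q=q_1tq_2$ with $t\notin\supp(q_1)$, and write $p\vee q_1=q_1x$. By (A2), $s\in\supp(x)$ and $t\notin\supp(x)$. Since $p\vee q$ lies in $q_1xP\cap q_1tP$, the elements $x$ and $t$ have a common multiple. Write $x=ux'$ with $u\in S$. Then $u$ and $t$ have a common multiple, so $m_{ut}<\infty$. Every common multiple of $x$ and $t$ lies in $(u\vee t)P\subseteq utP$. Hence $x'$ and $t$ have a common multiple. Repeating this argument, we get $m_{ut}<\infty$ for every letter $u$ of $x$, and in particular for $u=s$.
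\end{proof}

The trivial representation in Example \ref{ex.A2} depends on the parity of $|S|$. To treat all the remaining monoids at once, we use multiplication in a nil-Coxeter algebra, with the identity element removed.

\begin{proposition}\label{pn.nonFC} If $P$ is not of FC type, there is a representation $T$ by partial isometries such that $Z(J)$ is a projection for every $J\subseteq S$, but $Z(\{p,q\})\not\geq0$ for some $p,q\in P$.
\end{proposition}

\begin{proof} Choose $J_0\subseteq S$ minimal among the non-spherical sets with $m_{st}<\infty$ for all $s,t\in J_0$. Then $|J_0|\geq3$, and every proper subset of $J_0$ is spherical. Let
$$\Omega=W_{J_0}\setminus\{e\},\qquad\Omega_p=\{w\in\Omega:wp\in\Omega\},$$
where products are taken in $P$. On $\ell^2(\Omega)$, define $T(p)^*\delta_w=\delta_{wp}$ if $w\in\Omega_p$, and $T(p)^*\delta_w=0$ otherwise. Since $W_{J_0}$ is closed under left divisors, $T$ is a representation. By right cancellation, $T(p)T(p)^*$ is the projection onto $\ell^2(\Omega_p)$.

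Fix $w\in\Omega$ and let $J_w=\{s\in S:ws\in\Omega\}\subseteq J_0$. As $w\neq e$, a word for $w$ has a last letter. This letter lies in $J_0$ but not in $J_w$, by (A3). So $J_w$ is spherical. For nonempty $U\subseteq J_w$, the element $w\Delta_U$ is the least common multiple of $\{ws:s\in U\}$, and hence lies in $\Omega$. Conversely, if $U$ is spherical and $w\Delta_U\in\Omega$, then $U\subseteq J_w$. Therefore, for $J\subseteq S$,
$$Z(J)\delta_w=\sum_{U\subseteq J\cap J_w}(-1)^{|U|}\delta_w=\begin{cases}\delta_w,&\text{if }J\cap J_w=\emptyset;\\0,&\text{otherwise.}\end{cases}$$
Thus $Z(J)$ is a projection.

Now pick distinct $s,t,u\in J_0$, and define $p,q$ by $sp=\Delta_{J_0\setminus\{t\}}$ and $sq=\Delta_{J_0\setminus\{u\}}$. Both products lie in $\Omega$, so $s\in\Omega_p\cap\Omega_q$. A common multiple of $sp$ and $sq$ would be a common multiple of $J_0$. Hence $pP\cap qP=\emptyset$, and
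$$Z(\{p,q\})\delta_s=\delta_s-\delta_s-\delta_s=-\delta_s.\qedhere$$
\end{proof}

\begin{theorem}\label{thm.FC} Let $P$ be an Artin monoid with finite generating set $S$. The following are equivalent:
\begin{enumerate}
\item $P$ is of FC type;
\item for every finite $F\subseteq P$, the set $P\setminus FP$ is a finite disjoint union of sets $p(P\setminus JP)$ with $p\in P$ and $J\subseteq S$;
\item every representation with $Z(J)\geq0$ for all $J\subseteq S$ has a Nica-covariant dilation.
\end{enumerate}
\end{theorem}

\begin{proof} Assume (1), and take $\cG$ from Lemma \ref{lm.FC}. Since $\cG$ is closed under left divisors, the first letter of a word for $y\in F_g$ lies in $F_g$. So $F_gP=(F_g\cap S)P$, and Proposition \ref{pn.partition} gives (2). By \eqref{eq.phi} and Corollary \ref{cor.Brehmer}, (2) implies (3). By Proposition \ref{pn.nonFC} and Corollary \ref{cor.Brehmer}, (3) implies (1).
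\end{proof}

For instance, the generators suffice when $m_{st}=m_{tu}=3$ and $m_{su}=\infty$. This monoid is not a graph product of finite-type Artin monoids.

\begin{remark} The theorem also holds for infinite $S$, with $J$ restricted to finite subsets in its statement and in the definition of FC type. Indeed, a finite $F$ involves only a finite set $S'$ of generators. The partition for the monoid on $S'$ is a linear identity between indicator functions of principal ideals. By their linear independence and (A2), the same identity holds in $P$. The proof of Proposition \ref{pn.nonFC} is unchanged.
\end{remark}

\subsection{KMS States}

We recall the setting of \cite{ALN,GLL}. Let $(X_p)_{p\in P}$ be a compactly aligned product system of essential $C^*$-correspondences over $A=X_e$. Let $N:P\to(0,\infty)$ be a homomorphism and $\beta\in\mathbb{R}$. For a finite positive trace $\tau$ on $A$, let $\Phi_p\tau$ be $N(p)^{-\beta}$ times the trace on $A$ induced from $\tau$ through $X_p$. The maps $\Phi_p$ are additive, and $\Phi_{pq}\tau=\Phi_p\Phi_q\tau$ whenever $\Phi_q\tau$ is finite \cite[Section 3]{GLL}. A tracial state $\tau$ extends to a KMS$_\beta$ state of the Nica-Toeplitz algebra if and only if
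\begin{equation}\label{eq.KMS}
\sum_{U\subseteq F}(-1)^{|U|}\Phi_{\vee U}\tau\geq0
\end{equation}
for all finite $F\subseteq P\setminus\{e\}$ \cite[Theorem 2.1]{ALN}, \cite[Section 3]{GLL}. We say that \emph{positivity reduces to atoms} on $P$ if, for all such data, the inequalities with $F\subseteq S$ imply the rest.

\begin{corollary}\label{cor.KMS} Positivity reduces to atoms on a finitely generated Artin monoid if and only if it is of FC type.
\end{corollary}

\begin{proof} Suppose that $P$ is of FC type and that \eqref{eq.KMS} holds for $F\subseteq S$. Then $\Phi_s\tau\leq\tau$ for $s\in S$, so by induction every $\Phi_p\tau$ is finite. Define a linear map $\psi$ on $\cS_P$ by $\psi(1_{pP})=\Phi_p\tau$. The left side of \eqref{eq.KMS} is $\psi(1_{P\setminus FP})$. By Theorem \ref{thm.FC}(2), it is a finite sum of positive traces $\Phi_p\psi(1_{P\setminus JP})$ with $J\subseteq S$.

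Now suppose that $P$ is not of FC type, and take $\Omega$, $\Omega_p$ and $T$ from the proof of Proposition \ref{pn.nonFC}. Fix an integer $d>|S|$. Let $A=c_0(\Omega)$, and let $X_p$ consist of the functions $\Omega_p\to(\mathbb{C}^{d^2})^{\otimes\ell(p)}$ that vanish at infinity. For $a,b\in A$, $\xi,\xi'\in X_p$ and $\eta\in X_q$, put
\begin{gather*}
(a\xi b)(w)=a(w)\xi(w)b(wp),\qquad(\xi\eta)(w)=\xi(w)\otimes\eta(wp),\\
\langle\xi,\xi'\rangle(wp)=\langle\xi(w),\xi'(w)\rangle,
\end{gather*}
where the inner product vanishes outside $\Omega_p\,p$. This is a product system with essential fibres. It is compactly aligned, because $A$ acts on the left by compact operators. Take $N(p)=d^{\ell(p)}$, $\beta=1$ and $\tau(\delta_w)=c\,d^{-\ell(w)}$, where $c$ normalizes $\tau$. For $w\in\Omega_p$,
$$(\Phi_p\tau)(\delta_w)=d^{-\ell(p)}\,d^{2\ell(p)}\,\tau(\delta_{wp})=\tau(\delta_w),$$
while $(\Phi_p\tau)(\delta_w)=0$ for $w\notin\Omega_p$. So the left side of \eqref{eq.KMS} takes the value $\tau(\delta_w)\langle Z(F)\delta_w,\delta_w\rangle$ at $\delta_w$. By Proposition \ref{pn.nonFC}, it is positive for every $F\subseteq S$, but not for some two-element set $F$.
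\end{proof}

\end{document}
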